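\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\LL}{\mathcal L}
\let\epsilon\varepsilon

\title{On the resistance of the planar random walk trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The trace of a planar simple random walk is the graph of the edges crossed during its first $n$ steps. Comparison with the loop erasure bounds its effective resistance by $n^{5/8+o(1)}$. We lower the exponent to $9/16$, simultaneously for all pairs of vertices. For the walk stopped at distance $N$, we also show that the forward and backward loop erasures share at most $N^{1+o(1)}$ steps on average, and that the same bound holds for the number of disjoint cutsets of subpolynomial size. Without the restriction on the size, this last bound is the conjecture that the graph distance is $N^{1+o(1)}$, which remains open. The proofs rest on a sharp projection inequality for Brownian loops that meet two continua.
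\end{abstract}

\maketitle

\section{Introduction}

The study of a random walk path as an electrical network goes back at least to \cite{BHK83}. Let $S$ be a simple random walk on $\Z^2$ started at $0$, and let $G[s,t]$ be the graph of the vertices and edges that it visits between times $s$ and $t$, each edge being a unit resistor. The resistance of this graph governs the behaviour of a second random walk moving on it. Its growth exponent is unknown.

What is known comes from a comparison with three other quantities, see Burdzy and Lawler \cite{BL90}:
\[
\#\{\text{cut times}\}\ \le\ \Reff(S_0,S_n;G[0,n])\ \le\ \mathrm{dist}(S_0,S_n;G[0,n])\ \le\ |\LE(S[0,n])|.
\]
Here $t<n$ is a cut time if $S[0,t]\cap S[t+1,n]=\emptyset$, and $\LE$ denotes the loop erasure. The two outer terms are understood. Their exponents in $n$ are $3/8$ \cite{Law96,LSW01} and $5/8$ \cite{Ken00,Mas09}.

The inner terms are harder, because they are defined by an optimisation over the whole trace. The graph distance is conjectured to have exponent $1/2$, see \cite{BH26} and the simulations in \cite{ZDH26}. This is the lattice form of Burdzy's problem on the percolation dimension of planar Brownian motion \cite{Bur90}. B\"aumler and Hutchcroft \cite{BH26} recently proved that both exponents exist for a related graph, obtained by cutting a Brownian path into blocks of equal duration, and Shiraishi \cite{Shi26} treated the distance in this graph in dimension three. The review in \cite[Section 1.4]{BH26} lists no upper bound for the planar resistance other than the one inherited from the loop erasure.

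There is a simple reason to expect a better bound. An erased loop that touches the loop erasure both before and after an edge lets part of the current bypass this edge, and such loops occur at all scales. To obtain an explicit exponent, one has to know how many such loops there are and how much each of them saves. We give explicit answers to both questions.

\subsection{Main results}

Our first theorem replaces $5/8$ by $9/16$.

\begin{thm}\label{t.resistance}
Let $\mathcal R_n$ be the largest effective resistance between two vertices of $G[0,n]$. For every $\epsilon>0$ there is $C<\infty$ such that
\[
\E[\mathcal R_n]\le C n^{9/16+\epsilon}\qquad\text{for all }n\ge1.
\]
Moreover, almost surely $\mathcal R_n\le n^{9/16+\epsilon}$ for all large $n$.
\end{thm}

By the commute time identity, all mean hitting times of the simple random walk on $G[0,n]$ are therefore at most $n^{25/16+o(1)}$.

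The theorem comes from a family of estimates for the walk in a disk. For a real $N\ge1$, put
\[
D_N=\{x\in\Z^2:|x|<N\},\qquad \tau_N=\min\{t:S_t\notin D_N\}.
\]
Let $\mathcal E_p(N)$ be the minimum of $\sum_e|\theta(e)|^p$ over the unit flows $\theta$ from $0$ to $S_{\tau_N}$ in $G[0,\tau_N]$. Then $\mathcal E_1(N)$ is the graph distance between these points and $\mathcal E_2(N)$ is the effective resistance. Let also $\mathcal O_N$ be the number of steps of $S[0,\tau_N]$ that are kept both when its loops are erased forward in time and when they are erased backward in time (see Section \ref{ss.paths}).

\begin{thm}\label{t.flows}
For every $p\ge1$ and $\epsilon>0$ there is $C<\infty$ such that, for all $N\ge2$,
\begin{equation}\label{e.flows}
\E[\mathcal E_p(N)]\le C N^{1+2^{-p-1}+\epsilon}
\qquad\text{and}\qquad
\E[\mathcal O_N]\le CN^{1+\epsilon}.
\end{equation}
\end{thm}

A cutset is a set of edges whose removal separates $0$ from $S_{\tau_N}$ in $G[0,\tau_N]$. The graph distance equals the largest number of pairwise disjoint cutsets, so the distance conjecture predicts that this number is $N^{1+o(1)}$. We obtain the predicted upper bound for cutsets of subpolynomial size.

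\begin{cor}\label{c.cuts}
Let $\mathcal C(N,s)$ be the largest number of pairwise disjoint cutsets having at most $s$ edges each. If $s=N^{o(1)}$, then $\E[\mathcal C(N,s)]\le N^{1+o(1)}$.
\end{cor}

\begin{proof}[Proof assuming \eqref{e.flows}]
A unit flow $\theta$ satisfies $\sum_{e\in\Pi}|\theta(e)|\ge1$ on every cutset $\Pi$. If $|\Pi|\le s$, H\"older's inequality gives $\sum_{e\in\Pi}|\theta(e)|^p\ge s^{1-p}$. Hence $\mathcal C(N,s)\le s^{p-1}\mathcal E_p(N)$, and $p$ may be taken arbitrarily large.
\end{proof}

These results fall short of determining the resistance exponent, and we do not expect $9/16$ to be sharp. The distance conjecture would give $1/2$, and the simulations in \cite{BH26} suggest a value close to $3/8$. For the graph distance itself, \eqref{e.flows} only recovers the known bound. We also do not treat the Brownian block graph of \cite{BH26}.

Here is the idea of the proof. Let $\gamma$ be the loop erasure of $S[0,\tau_N]$. Our flow is the conditional expectation of $\gamma$ given the number of times that the walk crosses each oriented edge. Call a loop a \emph{bridge} over an edge $e$ of $\gamma$ if it meets both the part of $\gamma$ before $e$ and the part after $e$. A bridge can be inserted into the walk on either side of $e$. Both choices give the same crossing numbers, but $e$ survives the erasure only if every bridge is inserted before it. Each bridge thus halves the flow through $e$, in an averaged sense that we make precise. Moving loops from one walk to another is an idea familiar from Fomin's identity \cite{Fom01}, and it relies here on the standard description of erased loops by the loop measure \cite{LW04,LL10}.

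It remains to count the bridges. We prove that, for any two paths going from a point to distance $r$, the loops that meet both have mass at least $(1/4-o(1))\log r$. The worst case is that of two opposite half-lines. This is an analogue for two sets of Beurling's projection theorem, and we prove it by repeated folding, as in the reflection proof of that theorem \cite{Oks83}. For the resistance, the outcome is the exponent $\frac54-\frac12\cdot\frac14=\frac98$ in $N$, that is, $\frac9{16}$ in $n$.

Section \ref{s.prel} collects the notation and the known results that we use. The projection inequality is proved for Brownian loops in Section \ref{s.cont} and carried over to the lattice in Section \ref{s.disc}. Theorem \ref{t.flows} is proved in Section \ref{s.disk}, and Theorem \ref{t.resistance} is deduced from it by subadditivity in Section \ref{s.time}. Two facts about Brownian loops are proved in the appendices.

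\section{Preliminaries}\label{s.prel}

Constants $c,C\in(0,\infty)$ may change from line to line and may depend on $p$ and $\epsilon$.

\subsection{Paths, loops and loop erasure}\label{ss.paths}

A \textsc{path} is a finite nearest-neighbour sequence $\omega=(\omega_0,\dots,\omega_k)$ in $\Z^2$. Its length is $|\omega|=k\ge0$ and its weight is $w(\omega)=4^{-k}$. In intersections and inclusions, a path stands for its set of vertices. We write $c_e(\omega)$ for the number of times that $\omega$ crosses the oriented edge $e$, and $c(\omega)=(c_e(\omega))_e$. Given numbers $z_e\in[0,1]$ indexed by oriented edges, we put $z^{c(\omega)}=\prod_e z_e^{c_e(\omega)}$.

A \textsc{loop} is a path $\ell$ of positive length whose endpoints coincide, so loops are rooted and oriented. Its \textsc{mass} is $m(\ell)=w(\ell)/|\ell|$. For a finite set $V\subset\Z^2$, let $m_V(A)$ be the total mass of the loops in $V$ that meet $A$, and $m_V(A,A')$ that of the loops in $V$ that meet both $A$ and $A'$. These masses are finite.

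The \textsc{loop erasure} $\LE(\omega)$ is the self-avoiding path obtained by erasing the loops of $\omega$ in the order in which they appear. The step from $\omega_t$ to $\omega_{t+1}$ is \textsc{kept forward} if
\[
\LE(\omega[0,t])\cap\omega[t+1,|\omega|]=\emptyset .
\]
These are the steps that make up $\LE(\omega)$. A step is \textsc{kept backward} if its reversal is kept forward in the reversed path.

Let $\eta=(\eta_0,\dots,\eta_k)$ be self-avoiding. The paths with loop erasure $\eta$ are obtained, each in exactly one way, by inserting at every $\eta_i$ either nothing or a loop rooted at $\eta_i$ that avoids $\eta_0,\dots,\eta_{i-1}$. Let $\Omega_V(\eta)$ be the set of those paths for which all the inserted loops lie in $V$. The next formula is classical, see \cite[Chapter 9]{LL10}. We recall the argument because we need it for non-symmetric weights.

\begin{lemma}\label{l.formula}
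For every finite $V$, every self-avoiding $\eta$ and all $z_e\in[0,1]$,
\[
\sum_{\omega\in\Omega_V(\eta)}w(\omega)z^{c(\omega)}
=w(\eta)z^{c(\eta)}\exp\Big(\sum_{\ell\subset V,\ \ell\cap\eta\ne\emptyset}m(\ell)z^{c(\ell)}\Big).
\]
\end{lemma}

\begin{proof}
For $U\subset V$, let $P_U$ be the matrix indexed by $U$ with entry $z_{(x,y)}/4$ when $x,y$ are neighbours and $0$ otherwise. Its spectral radius is less than $1$, and
\[
-\log\det(I-P_U)=\sum_{j\ge1}\frac{\operatorname{Tr}P_U^j}{j}=\sum_{\ell\subset U}m(\ell)z^{c(\ell)}.
\]
Put $V_i=V\setminus\{\eta_0,\dots,\eta_{i-1}\}$. The sum over the insertions at $\eta_i$ is $(I-P_{V_i})^{-1}(\eta_i,\eta_i)$ if $\eta_i\in V$, and is $1$ otherwise. By Cramer's rule it equals $\det(I-P_{V_{i+1}})/\det(I-P_{V_i})$ in both cases. The product over $i$ telescopes.
\end{proof}

\subsection{Flows and resistances}

A \textsc{unit flow} from $a$ to $b$ in a finite graph is an antisymmetric function on oriented edges with divergence $1$ at $a$, $-1$ at $b$ and $0$ elsewhere. In $\sum_e|\theta(e)|^p$, each unoriented edge is counted once. We use three facts from \cite[Chapter 2]{LP16}. The effective resistance $\Reff(a,b;G)$ is the minimum of this sum for $p=2$, it satisfies the triangle inequality, and it does not increase when the graph is enlarged.

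\subsection{Estimates for the planar walk}\label{ss.estimates}

We refer to \cite{LL10} for the following standard estimates. One has $N^2\le\E[\tau_N]\le(N+1)^2$ and $\P(S_{2k}=0)\sim1/(\pi k)$. For $N\ge2$, the Green's function $g_N$ of the walk killed on leaving $D_N$ is at most $C\log N$.

Conditionally on $S_{2k}=0$, the linearly interpolated path $(k^{-1/2}S_{2kt})_{t\in[0,1]}$ converges in law, for the uniform norm, to a standard planar Brownian bridge. Indeed, its two diagonal coordinates are independent one-dimensional bridges, to which \cite{Lig68} applies.

The only deep input is the following bound.

\begin{thm}[\cite{Ken00,Mas09,BM10}]\label{t.onepoint}
For $x\in D_N$, let $r(x)=\max\{1,\min\{|x|,N-|x|\}\}$. For every $\epsilon>0$ there is $C<\infty$ such that, for all $N\ge2$ and $x\in D_N$,
\[
\P\big(x\in\LE(S[0,\tau_N])\big)\le C(\log N)\,r(x)^{-3/4+\epsilon}.
\]
\end{thm}

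To be precise, the one-point case of the estimates in \cite[Section 5]{BM10} bounds this probability, for $x\neq0$, by $Cg_N(0,x)\,\mathrm{Es}(d)$, where $d$ is the distance from $x$ to $\{0\}\cup(\Z^2\setminus D_N)$. Here $\mathrm{Es}(d)$ is the probability that a walk avoids, after time $0$, the loop erasure of an independent walk with the same starting point, both being run to distance $d$. One has $\mathrm{Es}(d)=d^{-3/4+o(1)}$ by \cite{Mas09}.

\subsection{Brownian loops}

Let $\beta$ be a standard planar Brownian bridge from $0$ to $0$ of duration $1$. We define a measure on continuous loops by
\[
\lambda(\,\cdot\,)=\int_{\R^2}\P(v+\beta\in\cdot\,)\,dv .
\]
It is invariant under the isometries of the plane. It is also invariant under cyclic shifts of time, since its finite-dimensional densities are cyclic products of heat kernels, up to a constant factor.

A \textsc{continuum} is a compact connected subset of $\R^2$ with more than one point. The next two lemmas are proved in Appendices \ref{a.stable} and \ref{a.lines}.

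\begin{lemma}\label{l.stable}
Let $K$ be a continuum. For $\lambda$-almost every loop $\ell$ that meets $K$, there is $\delta>0$ such that every continuous curve within uniform distance $\delta$ of $\ell$ meets every continuum within Hausdorff distance $\delta$ of $K$.
\end{lemma}

\begin{lemma}\label{l.lines}
The loops that meet both the positive and the negative horizontal half-axis have $\lambda$-measure $\pi/4$.
\end{lemma}

\section{Continuous loops}\label{s.cont}

We show here that two opposite radii of a disk are the pair of crossings that a Brownian loop is least likely to join. Let $U_L$ be the open disk of radius $L$ centred at $0$. For compact sets $K,K'$, put
\[
a_L(K,K')=\lambda\big(\ell\subset U_L,\ \ell\cap K\ne\emptyset,\ \ell\cap K'\ne\emptyset\big).
\]
Let $a_L^*$ be its value for the segments $[0,L]\times\{0\}$ and $[-L,0]\times\{0\}$.

\begin{thm}\label{t.projection}
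Let $K,K'\subset\overline{U_L}$ be continua, each containing $0$ and a point of $\partial U_L$. Then $a_L(K,K')\ge a_L^*$. Furthermore, $a_L^*\to\pi/4$ as $L\to\infty$.
\end{thm}

A loop in $U_L$ that disconnects $0$ from $\partial U_L$ meets both continua. Counting only these loops would give the constant $\pi/5$, by \cite{GT06}. The optimal constant comes from the following lemma.

\begin{lemma}\label{l.fold}
Fix a line through $0$. Let $f_+$ and $f_-$ be the maps that fold the plane along this line onto one and the other of the closed half-planes that it bounds. For all compact sets $K,K'$,
\[
a_L(f_+(K),f_-(K'))\le a_L(K,K').
\]
\end{lemma}

\begin{proof}
We may assume that the line is the horizontal axis and that $f_+$ folds onto the upper half-plane. View the time interval of a loop $\ell$ as a circle. The excursions of $\ell$ are the connected components of the set of times at which $\ell$ is off the axis. Each excursion $i$ has a sign $s_i\in\{+,-\}$, and $\ell$ is determined by $f_+\circ\ell$ and these signs.

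For a fixed time $u$, changing the sign of the excursion that contains $u$ preserves $\lambda$. To see this, we may take $u=0$ by cyclic invariance. A loop that avoids the axis is simply reflected. For the other loops, we reflect the part before the first visit to the axis and the part after the last visit. By the reflection principle, applied to the path and then to its time reversal, this sends the bridge measure at $v$ to the bridge measure at the mirror image of $v$, both restricted to loops that visit the axis.

The event $\{\ell\subset U_L\}$ has finite measure and depends only on $f_+\circ\ell$. Normalise $\lambda$ on this event and condition on $f_+\circ\ell$. Every excursion contains a rational time, so the conditional law of the signs is invariant under the change of any single sign. The signs are therefore independent and uniform.

Let $F=\{\ell\text{ meets }f_+(K)\}$ and $F'=\{\ell\text{ meets }f_-(K')\}$. We construct an event $H\subset\{\ell\text{ meets }K\}$ with the same conditional probability as $F$. If $f_+\circ\ell$ meets $K$ on the axis, then $F$ is certain and we take $H=F$. Otherwise, let $I$ be the set of excursions during which $f_+\circ\ell$ meets $f_+(K)$. For $i\in I$, choose a sign $\alpha_i$ for which excursion $i$ meets $K$. Then
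\[
F=\{s_i=+\text{ for some }i\in I\},\qquad\text{and we take}\qquad H=\{s_i=\alpha_i\text{ for some }i\in I\}.
\]
Construct $I'$ and $H'$ from $K'$ in the same way. Unless the loop meets $K'$ on the axis, $F'$ is the event that $s_i=-$ for some $i\in I'$.

We claim that, conditionally,
\[
\P(F^c\cap F'^c)\le\P(H^c\cap H'^c).
\]
If the loop meets $K$ or $K'$ on the axis, the left side is zero. It is also zero if $I\cap I'\ne\emptyset$, since a common excursion produces $F$ or $F'$ whatever its sign. If $I\cap I'=\emptyset$, both sides equal $\P(F^c)\P(F'^c)$ by independence. Inclusion-exclusion now gives $\P(F\cap F')\le\P(H\cap H')$, and it remains to integrate over $f_+\circ\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.projection}]
Let $\Sigma_j$ be the closed sector of arguments $[0,2^{-j}\pi]$. Folding along the horizontal axis turns $(K,K')$ into a pair $(K_0,K_0')$ with $K_0\subset\Sigma_0$ and $K_0'\subset-\Sigma_0$. Given $K_j\subset\Sigma_j$ and $K_j'\subset-\Sigma_j$, fold them in opposite directions along the line that bisects $\Sigma_j$, so as to obtain $K_{j+1}\subset\Sigma_{j+1}$ and $K_{j+1}'\subset-\Sigma_{j+1}$. By Lemma \ref{l.fold}, $a_L(K_j,K_j')\le a_L(K,K')$ for all $j$.

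Each fold is continuous and preserves the distance to $0$. Thus $K_j$ and $K_j'$ are continua in $\overline{U_L}$ that join $0$ to $\partial U_L$, and they converge in the Hausdorff distance to the two horizontal radii. Lemma \ref{l.stable}, applied to these radii, and Fatou's lemma give
\[
a_L^*\le\liminf_{j\to\infty}a_L(K_j,K_j')\le a_L(K,K').
\]
The limit of $a_L^*$ follows from Lemma \ref{l.lines} by monotone convergence.
\end{proof}

\section{Discrete loops}\label{s.disc}

\subsection{Loops that meet two paths}

On the lattice, Theorem \ref{t.projection} takes the following form.

\begin{prop}\label{p.mass}
For every $\epsilon\in(0,1/4)$ there is $C<\infty$ with the following property. Let $r\ge1$, and let $A,A'$ be paths that start within distance $1$ of $0$ and reach $\Z^2\setminus D_r$. Then
\[
m_{D_r}(A,A')\ge\Big(\frac14-\epsilon\Big)\log r-C .
\]
\end{prop}

We treat the loops of each length separately.

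\begin{lemma}\label{l.length}
For every $\epsilon>0$ there are $L,k_0\ge1$ such that the following holds for all $k\ge k_0$. If $A,A'$ start within distance $1$ of $0$ and reach $\Z^2\setminus D_{L\sqrt k}$, then the loops of length $2k$ in $D_{L\sqrt k}$ that meet both $A$ and $A'$ have total weight at least $1/4-\epsilon$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p.mass}]
The mass of a loop of length $2k$ is its weight divided by $2k$. Hence
\[
m_{D_r}(A,A')\ge\Big(\frac14-\epsilon\Big)\sum_{k_0\le k\le r^2/L^2}\frac1{2k}\ge\Big(\frac14-\epsilon\Big)\log r-C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.length}]
Choose $L\ge1$ with $a_L^*/\pi>1/4-\epsilon$. Suppose that, along a sequence $k\to\infty$, there are paths $A_k,A_k'$ for which the total weight $w_k$ in the statement is less than $1/4-\epsilon$. Stop each path when it first leaves $D_{L\sqrt k}$, which can only decrease $w_k$. Interpolate linearly and scale by $k^{-1/2}$, and call the resulting continua $K_k,K_k'$. Along a subsequence, they converge in the Hausdorff distance to continua $K,K'$ that satisfy the assumptions of Theorem \ref{t.projection}.

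Let $\beta_k$ be the rescaled random walk bridge of Section \ref{ss.estimates}. By Skorokhod's theorem, we may assume that $\beta_k\to\beta$ uniformly, almost surely. For $v\in\R^2$, let $v_k$ be a nearest point of $k^{-1/2}\Z^2$. Two interpolated lattice paths meet if and only if they share a vertex. Summing over the root of the loop, we get
\[
w_k=k\,\P(S_{2k}=0)\int_{\R^2}\P\big(v_k+\beta_k\text{ lies in }U_L\text{ and meets }K_k\text{ and }K_k'\big)\,dv .
\]
The prefactor tends to $1/\pi$. Since $U_L$ is open, Lemma \ref{l.stable} and Fatou's lemma show that the lower limit of the integral is at least $a_L(K,K')\ge a_L^*$. This contradicts the choice of $L$.
\end{proof}

\subsection{Bridges over the loop-erased walk}

Fix $N\ge2$, and write $D=D_N$, $\tau=\tau_N$ and $\gamma=\LE(S[0,\tau])$. Let $\Gamma$ be the set of possible values of $\gamma$. These are the self-avoiding paths from $0$ whose last vertex, and no other, is outside $D$. If $\eta\in\Gamma$ crosses the oriented edge $e=(x,y)$, we write $e\in\eta$. We then denote by $\eta^-$ the part of $\eta$ from $0$ to $x$ and by $\eta^+$ the part from $y$ onwards. The \textsc{bridges} over $e$ are the loops in $D$ that meet both parts, and their total mass is
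\[
b_e(\eta)=m_D(\eta^-,\eta^+).
\]

\begin{cor}\label{c.sum}
For every $\epsilon>0$ there is $C<\infty$ such that, for all $a\in[0,1]$ and $N\ge2$,
\[
\E\Big[\sum_{e\in\gamma}\exp(-a\,b_e(\gamma))\Big]\le CN^{(5-a)/4+\epsilon}.
\]
\end{cor}

\begin{proof}
Take $\delta\in(0,1/8)$ with $3\delta\le\epsilon$. Let $e=(x,y)\in\gamma$ with $r(x)>1$. Both $\gamma^-$, read backward from $x$, and $\gamma^+$ start within distance $1$ of $x$ and reach distance at least $r(x)$ from it. Also, $x+D_{r(x)}\subset D$. Proposition \ref{p.mass} gives
\[
b_e(\gamma)\ge(1/4-\delta)\log r(x)-C,
\]
and this bound is trivial when $r(x)=1$. At most one edge of $\gamma$ starts at $x$. By Theorem \ref{t.onepoint}, the expectation is thus at most
\[
C\log N\sum_{x\in D}r(x)^{-\kappa},\qquad\text{where }\kappa=\frac{3+a}4-2\delta\in(0,1-2\delta].
\]
For each integer $1\le j\le N$, at most $CN$ points of $D$ have $r(x)\in[j,j+1)$. The last sum is therefore at most $CN^{2-\kappa}$, and $2-\kappa=(5-a)/4+2\delta$.
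\end{proof}

\section{The walk stopped on leaving a disk}\label{s.disk}

We now build the flow and prove Theorem \ref{t.flows}. The notation $D,\tau,\gamma,\Gamma,b_e$ is that of the previous section.

\subsection{The averaged loop erasure}

Let $X=c(S[0,\tau])$ be the vector of crossing numbers of the walk. For an oriented edge $e$ starting in $D$, put
\[
\phi_e=\P(e\in\gamma\mid X).
\]
Note that $\phi_e=0$ when $X_e=0$.

\begin{prop}\label{p.halving}
For every $p\ge1$ and every such edge $e$,
\[
\E\big[\phi_e^{\,p}X_e^{1-p}\,;\,X_e\ge1\big]\le\E\big[\exp\big(-(1-2^{1-p})\,b_e(\gamma)\big)\,;\,e\in\gamma\big].
\]
\end{prop}

Fix $e=(x,y)$. A \textsc{configuration} is a pair $(\eta,\LL)$, where $\eta\in\Gamma$ crosses $e$ and $\LL$ is a finite multiset of loops in $D$ that meet $\eta$. Writing $\LL(\ell)$ for the multiplicity of $\ell$, we set
\[
W(\eta,\LL)=w(\eta)\prod_\ell\frac{m(\ell)^{\LL(\ell)}}{\LL(\ell)!},
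\qquad
c(\eta,\LL)=c(\eta)+\sum_\ell\LL(\ell)\,c(\ell).
\]
Let $B(\eta,\LL)$ be the number of bridges over $e$ in $\LL$, counted with multiplicity. The next lemma expresses the fact that each bridge can be placed on either side of $e$.

\begin{lemma}\label{l.double}
For every vector $\xi$ of crossing numbers,
\begin{align}
\P(e\in\gamma,\ X=\xi)&=\sum_{c(\eta,\LL)=\xi}W(\eta,\LL),\label{e.single}\\
\xi_e\,\P(X=\xi)&\ge\sum_{c(\eta,\LL)=\xi}2^{B(\eta,\LL)}\,W(\eta,\LL).\label{e.double}
\end{align}
\end{lemma}

\begin{proof}
For a path $\eta$, put $M_\eta(z)=\sum_{\ell\subset D,\ \ell\cap\eta\ne\emptyset}m(\ell)z^{c(\ell)}$. All the power series below involve finitely many variables, have non-negative coefficients and converge when every $z_e$ lies in $[0,1]$. We may therefore compare their coefficients.

For $\eta\in\Gamma$, the trajectories $S[0,\tau]$ with loop erasure $\eta$ form the set $\Omega_D(\eta)$. By Lemma \ref{l.formula},
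\begin{equation}\label{e.law}
\E[z^X;\gamma=\eta]=w(\eta)z^{c(\eta)}\exp(M_\eta(z)).
\end{equation}
Expanding the exponential and summing over the $\eta$ that cross $e$ gives \eqref{e.single}.

Next, $\E[X_ez^X]$ is a sum over trajectories with one marked crossing of $e$. Such a marked trajectory consists of a path $\omega^-$ from $0$ to $x$ in $D$, the edge $e$, and a path $\omega^+$ from $y$ stopped at its first visit to $\Z^2\setminus D$. There is no constraint between $\omega^-$ and $\omega^+$. Applying Lemma \ref{l.formula} to each of them, we find
\[
\E[X_ez^X]=\frac{z_e}4\sum_{\eta^-,\eta^+}w(\eta^-)w(\eta^+)\,z^{c(\eta^-)+c(\eta^+)}\exp\big(M_{\eta^-}(z)+M_{\eta^+}(z)\big),
\]
where $\eta^\pm$ runs over the possible loop erasures of $\omega^\pm$. Discarding the terms with $\eta^-\cap\eta^+\ne\emptyset$ can only decrease each coefficient. By concatenation with $e$, the remaining pairs are in bijection with the paths $\eta\in\Gamma$ that cross $e$. In $M_{\eta^-}+M_{\eta^+}$, a loop that meets $\eta$ appears twice if it is a bridge and once otherwise. Expanding the exponential gives \eqref{e.double}.
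\end{proof}

\begin{proof}[Proof of Proposition \ref{p.halving}]
Fix $\xi$ with $\xi_e\ge1$ and $\P(X=\xi)>0$. With all sums taken over the configurations such that $c(\eta,\LL)=\xi$, H\"older's inequality reads
\[
\Big(\sum W\Big)^p\le\Big(\sum2^BW\Big)^{p-1}\sum2^{(1-p)B}W .
\]
By Lemma \ref{l.double}, it follows that
\[
\E\big[\phi_e^{\,p}X_e^{1-p};X=\xi\big]
=\frac{\P(e\in\gamma,X=\xi)^p}{\big(\xi_e\,\P(X=\xi)\big)^{p-1}}
\le\sum_{c(\eta,\LL)=\xi}2^{(1-p)B(\eta,\LL)}W(\eta,\LL).
\]
We sum over $\xi$. For a fixed $\eta$, the sum over all $\LL$ equals
\[
w(\eta)\exp\big(m_D(\eta)-b_e(\eta)+2^{1-p}b_e(\eta)\big).
\]
This proves the proposition, since $w(\eta)\exp(m_D(\eta))=\P(\gamma=\eta)$ by \eqref{e.law}.
\end{proof}

\begin{proof}[Proof of the first bound in Theorem \ref{t.flows}]
The vector $X$ determines the graph $G[0,\tau]$ and the point $S_\tau$, and $\gamma$ is a path from $0$ to $S_\tau$ in this graph. Put $\phi_e=0$ for edges that start outside $D$. Then
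\[
\theta(x,y)=\phi_{(x,y)}-\phi_{(y,x)}
\]
is an average of unit flows from $0$ to $S_\tau$ in $G[0,\tau]$, so it is such a flow. As $|\theta(x,y)|\le\max\{\phi_{(x,y)},\phi_{(y,x)}\}$, we have $\mathcal E_p(N)\le\sum_e\phi_e^{\,p}$, the sum being over oriented edges. This sum is always at most $CN^2$.

The number of visits to a vertex of $D$ before $\tau$ is stochastically dominated by a geometric variable of mean at most $C\log N$. Hence
\[
\P\big(\max_eX_e>(\log N)^3\big)\le CN^2\exp(-c(\log N)^2).
\]
Splitting according to this event and using Proposition \ref{p.halving}, we obtain
\[
\E[\mathcal E_p(N)]\le(\log N)^{3(p-1)}\,\E\Big[\sum_{e\in\gamma}\exp\big(-(1-2^{1-p})b_e(\gamma)\big)\Big]+C .
\]
We conclude by Corollary \ref{c.sum} with $a=1-2^{1-p}$, for which $(5-a)/4=1+2^{-p-1}$.
\end{proof}

\subsection{Forward and backward erasures}

The second bound in Theorem \ref{t.flows} follows from Corollary \ref{c.sum} with $a=1$ and the next identity.

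\begin{prop}\label{p.overlap}
One has $\E[\mathcal O_N]=\E\big[\sum_{e\in\gamma}\exp(-b_e(\gamma))\big]$.
\end{prop}

\begin{proof}
Consider a trajectory $(\omega^-,e,\omega^+)$ with a marked crossing of $e$. Let $\eta^-=\LE(\omega^-)$, and let $\eta^+$ be obtained by reversing $\omega^+$, erasing its loops and reversing again. The marked step is kept both forward and backward exactly when
\[
\eta^-\cap\omega^+=\emptyset\qquad\text{and}\qquad\eta^+\cap\omega^-=\emptyset.
\]
In this case the concatenation $\eta$ of $\eta^-$, $e$ and $\eta^+$ belongs to $\Gamma$. For a given $\eta$, the two conditions say that the loops erased from $\omega^-$ lie in $D\setminus\eta^+$, and that those erased from the reversal of $\omega^+$ lie in $D\setminus\eta^-$. By Lemma \ref{l.formula}, these marked trajectories have total weight
\[
w(\eta)\exp\big(m_{D\setminus\eta^+}(\eta^-)+m_{D\setminus\eta^-}(\eta^+)\big)
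=w(\eta)\exp\big(m_D(\eta)-b_e(\eta)\big).
\]
The right side is $\P(\gamma=\eta)\exp(-b_e(\eta))$. Sum over $\eta\in\Gamma$ and $e\in\eta$.
\end{proof}

\section{The walk stopped at a fixed time}\label{s.time}

Two things separate Theorem \ref{t.flows} from Theorem \ref{t.resistance}: the time is random, and only the endpoints are compared. We deal with both through an exponential tail bound and a recursion over scales, adapting arguments of \cite[Section 2]{Shi26} and \cite[Section 2]{BH26}.

For integers $0\le s\le t$, put
\[
\rho(s,t)=\Reff(S_s,S_t;G[s,t]),\qquad Y(s,t)=\max_{s\le u\le v\le t}\rho(u,v).
\]
The triangle inequality and the monotonicity of resistances give $\rho(s,t)\le\rho(s,u)+\rho(u,t)$ for $s\le u\le t$. It follows that $Y$ is subadditive too. Moreover, $Y(t,t+1)=1$ and $\mathcal R_n\le Y(0,n)\le n$. The function $y(N)=\E[Y(0,\tau_N)]$, defined for $N\ge1$, is finite, non-decreasing and at least $1$.

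\begin{prop}\label{p.max}
For every $\alpha>9/8$, one has $\sup_{N\ge1}N^{-\alpha}y(N)<\infty$.
\end{prop}

\begin{lemma}\label{l.tail}
For all $N\ge1$ and all integers $j\ge1$,
\[
\P\big(Y(0,\tau_N)>3j\,y(2N)\big)\le2^{-j}.
\]
\end{lemma}

\begin{proof}
Let $T_0=0$, and let $T_{i+1}$ be the first time $t>T_i$ at which $Y(T_i,t)\ge2y(2N)$. On $\{T_i<\tau_N\}$, the walk leaves $D_N$ no later than it reaches distance $2N$ from $S_{T_i}$. By the strong Markov property and Markov's inequality, the conditional probability that $T_{i+1}\le\tau_N$ is then at most $1/2$. Thus $\P(T_j\le\tau_N)\le2^{-j}$. On the complementary event, $[0,\tau_N]$ splits into at most $j$ intervals, on each of which $Y$ is at most $2y(2N)+1\le3y(2N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.max}]
Let $N\ge q\ge4$, where $q$ is a constant to be chosen. Put $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which the walk is at distance at least $N/q$ from $S_{\sigma_i}$. Let $J=\min\{i:\sigma_i\ge\tau_N\}$. Up to translation, the pieces $S[\sigma_i,\sigma_{i+1}]$ are independent copies of $S[0,\tau_{N/q}]$, and the event $\{J>i\}$ is determined at time $\sigma_i$. Since $\sigma_J\le\tau_{2N}$, Wald's identity gives
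\[
\E[J]\le\frac{(2N+1)^2}{(N/q)^2}\le9q^2.
\]

Every subinterval of $[0,\tau_N]$ consists of complete intervals $[\sigma_i,\sigma_{i+1}]$ and at most two incomplete ones. Therefore
\[
Y(0,\tau_N)\le2\max_{i<J}Y(\sigma_i,\sigma_{i+1})+\sum_{i<J}\rho(\sigma_i,\sigma_{i+1}).
\]
By Wald's identity and Theorem \ref{t.flows} with $p=2$, the sum has mean at most $C_\alpha q^2N^\alpha$. By Lemma \ref{l.tail} and a union bound, the maximum exceeds $3j\,y(2N/q)$ with probability at most $9q^22^{-j}$. Summing these tails, we obtain an absolute constant $C_0$ such that
\[
y(N)\le C_0(\log q)\,y(2N/q)+C_\alpha q^2N^\alpha .
\]
Choose $q$ with $C_0(\log q)(2/q)^\alpha\le1/2$. For every $M\ge q$, the finite number $\Lambda=\sup_{1\le N\le M}N^{-\alpha}y(N)$ then satisfies $\Lambda\le y(q)+\Lambda/2+C_\alpha q^2$. This bounds $\Lambda$ independently of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.resistance}]
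Take $\alpha=9/8+\epsilon$ and, for $n\ge3$, take $N=\sqrt n\log n$. The maximal form of Hoeffding's inequality gives $\P(\tau_N<n)\le C\exp(-c(\log n)^2)$. Hence
\[
\E[\mathcal R_n]\le y(N)+n\,\P(\tau_N<n)\le Cn^{9/16+\epsilon}.
\]
Now apply Lemma \ref{l.tail} with $j=\lceil2\log_2n\rceil$. It shows that
\[
\mathcal R_n\le C(\log n)^{1+\alpha}\,n^{9/16+\epsilon/2}
\]
outside an event of probability at most $n^{-2}+\P(\tau_N<n)$. The almost sure bound follows from the Borel--Cantelli lemma.
\end{proof}

\appendix

\section{Stability of hitting a continuum}\label{a.stable}

\begin{proof}[Proof of Lemma \ref{l.stable}]
Consider the rectangle $u+[-3h,3h]\times[h,2h]$ and its three images under rotations by right angles about $u$.  Say that a curve surrounds $u$ at scale $h$ if, for each of these four rectangles, it has a subarc that joins the two short sides within the rectangle. A Brownian motion from $u$ does so before time $h^2$ with a positive probability that does not depend on $h$. By Blumenthal's zero-one law, it almost surely does so for arbitrarily small $h$.

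Fix $v\in\R^2$. If $v+\beta$ meets $K$, its first hitting time $T$ is less than $1$, because the loop starts and ends at the same point. On each interval $[0,s]$ with $s<1$, the law of the bridge is absolutely continuous with respect to that of Brownian motion. By the strong Markov property, almost surely on the hitting event, $\ell=v+\beta$ surrounds $u=\ell(T)\in K$ at arbitrarily small scales.

Choose such a scale $h$ for which $K\not\subset u+[-5h,5h]^2$, and put $\delta=h/10$. For a curve within distance $\delta$ of $\ell$, the four corresponding subarcs still cross at the four corners. Their union separates $u+[-h/2,h/2]^2$ from the complement of $u+[-4h,4h]^2$. A continuum within Hausdorff distance $\delta$ of $K$ meets both of these sets, so it meets the curve.
\end{proof}

\section{Loops that meet two opposite half-lines}\label{a.lines}

This computation amounts to the corner term of the heat trace at the tip of a slit, see \cite{vdBS88}. We give it directly.

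\begin{proof}[Proof of Lemma \ref{l.lines}]
Consider Brownian motion killed on leaving the wedge $\{0<\varphi<\vartheta\}$, where $\vartheta\le2\pi$. Its transition density at time $1$ from the point with polar coordinates $(r,\varphi)$ to itself is given by the classical formula \cite{CJ59}
\[
\frac2\vartheta\,e^{-r^2}\sum_{j\ge1}I_{j\pi/\vartheta}(r^2)\sin^2(j\pi\varphi/\vartheta),
\]
where $I_\nu$ is the modified Bessel function. Its integral over $\varphi$ is $e^{-r^2}\sum_{j\ge1}I_{j\pi/\vartheta}(r^2)$. In the whole plane the density is $1/(2\pi)$, and its integral over $\varphi$ is $1=e^{-r^2}\big(I_0(r^2)+2\sum_{j\ge1}I_j(r^2)\big)$.

A loop avoids a given half-axis when it stays in a wedge of angle $2\pi$. It avoids both when it stays in one of two wedges of angle $\pi$. By inclusion-exclusion, the measure that we seek is
\[
2\pi\int_0^\infty e^{-r^2}\psi(r^2)\,r\,dr=\pi\int_0^\infty e^{-u}\psi(u)\,du,
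\]
where
\[
\psi=I_0+2\sum_{j\ge1}I_j-2\sum_{j\ge1}I_{j/2}+2\sum_{j\ge1}I_j=I_0+2\sum_{j\ge1}(-1)^jI_{j/2}.
\]
The function $\psi$ is non-negative, since $e^{-r^2}\psi(r^2)$ is the average over $\varphi$ of the probability of meeting both half-axes.

For $s>0$ and $\nu\ge0$, one has $\int_0^\infty e^{-u\cosh s}I_\nu(u)\,du=e^{-\nu s}/\sinh s$. These values are summable over $\nu=j/2$, so we may integrate term by term:
\[
\int_0^\infty e^{-u\cosh s}\psi(u)\,du
=\frac{1+2\sum_{j\ge1}(-1)^je^{-js/2}}{\sinh s}
=\frac{\tanh(s/4)}{\sinh s}.
\]
Letting $s\downarrow0$, monotone convergence gives $\int_0^\infty e^{-u}\psi(u)\,du=1/4$.
\end{proof}

\end{document}
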